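\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\pd}{\partial}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Tset}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ff}[1]{^{\underline{#1}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
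\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Darboux transformations at all faces of the simplex]{Factorizations of polynomials in the Appell-Lauricella operator and Darboux transformations at all faces of the simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In every dimension $d\geq2$ we characterize all Darboux transformations with polynomial coefficients from polynomials of the Appell-Lauricella operator. After an integer shift of the parameters, each of them can be performed by a factor of a polynomial in this operator. These factors are exactly the operators of an explicit Fuchsian form which have trivial monodromy along the $d+1$ faces of the simplex. The transformations found by Delgado, Fern\'andez and Iliev involve one face; we construct transformations with independent data at all faces. The transformed operators are maximally superintegrable. Under a nondegeneracy condition they have a basis of polynomial eigenfunctions, with eigenvalues depending only on the total degree. In the classical range of parameters these polynomials are Sobolev orthogonal and satisfy recurrence relations.
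\end{abstract}

\maketitle

\section{Introduction}\label{se1}

The Jacobi polynomials are the polynomial eigenfunctions of the hypergeometric operator
$$t(1-t)\pd_t^2+[(\beta+1)-(\alpha+\beta+2)t]\pd_t .$$
Krall \cite{Kr} discovered that adding masses at the endpoints of the interval can lead to orthogonal polynomials which are eigenfunctions of operators of higher order, and Koornwinder \cite{Ko} studied the Jacobi weight with two independent masses. Gr\"unbaum and Yakimov \cite{GY02} obtained large families of such polynomials by Darboux transformations at both endpoints; see also \cite{DI}. Iliev \cite{I11} gave another treatment of the transformations at one endpoint and carried them over to the ball.

On the simplex $\Tset^d=\{x\in\Rset^d:x_i\geq0,\ x_1+\dots+x_d\leq1\}$ the role of the hypergeometric operator is played by the \emph{Appell-Lauricella operator}
\begin{equation}\label{AL}
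\M^\gamma=\sum_{k=1}^d x_k(1-x_k)\pd_k^2-2\sum_{k<l}x_kx_l\pd_k\pd_l+\sum_{k=1}^d[\gamma_k+1-(|\gamma|+d+1)x_k]\pd_k,
\end{equation}
where $\gamma=(\gamma_1,\dots,\gamma_{d+1})$ and $|\gamma|=\gamma_1+\dots+\gamma_{d+1}$. The Jacobi polynomials $P^\gamma_\eta$ on the simplex are its eigenfunctions, and it is equivalent to the Hamiltonian of the generic superintegrable system on the sphere \cite{KMT}. An operator $L$ is a \emph{Darboux transformation} from the polynomial $g(\M^\gamma)$ if
\begin{equation}\label{int}
L\,B=B\,g(\M^\gamma)
\end{equation}
for some $B\neq0$. Here $L$ and $B$ are differential operators with polynomial coefficients.

Delgado, Fern\'andez and Iliev \cite{DFI} constructed solutions of \eqref{int} inside an algebra with two generators, which is isomorphic to an algebra of ordinary differential operators. Their main result \cite[Theorem~3.7]{DFI} says that the resulting polynomials $B[P_\eta^\gamma]$ form a basis of eigenfunctions of $L$, with eigenvalues depending only on the total degree. They also found integrals of $L$, of which $2d-2$ are independent, and a Sobolev orthogonality relation in the simplest case. Their transformations modify a single face of the simplex. It is therefore natural to ask whether the faces can be treated together, as the two endpoints can, and more generally what all the solutions of \eqref{int} are.

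We address both questions for every $d\geq2$. We prove that each Darboux transformation can be performed, after an integer shift of $\gamma$, by an operator $B$ which is a right factor of a polynomial in $\M^\gamma$ (Theorem~\ref{th:all}). We characterize these factors, for all complex $\gamma$, by finitely many algebraic conditions at each face (Theorem~\ref{th:crit}). The criterion shows that the transformations of \cite{DFI}, placed at arbitrary faces with independent data, can be composed (Corollary~\ref{co:chain}). We then extend the spectral theorem of \cite{DFI} to all factors which preserve degrees (Theorem~\ref{th:spec}). Moreover, we obtain the maximal number $2d-1$ of independent integrals, as well as Sobolev orthogonality and recurrence relations.

Trivial monodromy was used to characterize Darboux transformations of ordinary Schr\"odinger operators by Duistermaat and Gr\"unbaum \cite{DG86}. It was developed for Schr\"odinger operators with poles along hyperplanes by Chalykh \cite{Ch} and by Chalykh, Feigin and Veselov \cite{CFV}. Our criterion follows this idea, with the condition imposed on the intertwining operator. Exchanging the factors of a polynomial in an operator is the method of \cite{BHY}; for partial differential operators see \cite{BK,HK}. Krall-type polynomials on the triangle, with additional terms on the sides and at the vertices, were shown in \cite{DFP} to satisfy equations of order four.

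Section~\ref{se2} introduces an algebra with $d+2$ generators and shows that all factorizations take place in it. The criterion and the construction at several faces are in Section~\ref{se3}, and Section~\ref{se4} reduces arbitrary Darboux transformations to factorizations. Section~\ref{se5} deals with the integrals and the polynomial eigenfunctions. In Section~\ref{se6} we solve the equations of the criterion in two cases.

\section{An algebra of differential operators attached to the simplex}\label{se2}

\subsection{Notations and preliminary results}\label{ss2.1}
We fix $d\geq2$ and denote by $\fW$ the algebra of differential operators in $x_1,\dots,x_d$ with complex polynomial coefficients. Unless stated otherwise, $\gamma\in\Cset^{d+1}$ is arbitrary. We write $|v|$ for the sum of the components of a vector $v$, $\be_i$ for the unit vectors, and $k\ff{j}=k(k-1)\cdots(k-j+1)$. We set
$$\M=\M^\gamma,\quad \sigma=|\gamma|+d,\quad \lambda_n=-n(n+\sigma),\quad x_{d+1}=1-x_1-\dots-x_d,\quad \pd_{d+1}=0 .$$
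With $W_\gamma=x_1^{\gamma_1}\cdots x_{d+1}^{\gamma_{d+1}}$ we have
\begin{equation}\label{Hij}
\M=\sum_{1\leq i<j\leq d+1}H_{ij},\qquad H_{ij}=W_\gamma^{-1}(\pd_i-\pd_j)\,x_ix_jW_\gamma\,(\pd_i-\pd_j).
\end{equation}
Define
$$E=\sum_{k=1}^dx_k\pd_k,\qquad V=\sum_{k=1}^d\big(x_k\pd_k^2+(\gamma_k+1)\pd_k\big),\qquad D_i=E-\pd_i\quad(1\leq i\leq d+1).$$
Thus $D_i$ is the Euler operator centered at the vertex opposite to the face $x_i=0$. The affine maps which permute $x_1,\dots,x_{d+1}$ permute the $D_i$ and the parameters of $\M$ accordingly. We call them \emph{symmetries} of the simplex.

We have $\M=V-E(E+\sigma)$ and $[\pd_k,E]=\pd_k$, $[V,E]=V$, $[\pd_k,V]=\pd_k^2$. Consequently,
\begin{gather}
\M^{\gamma-m}=\M+m\cdot D,\qquad\text{where } m\cdot D=m_1D_1+\dots+m_{d+1}D_{d+1},\label{shiftM}\\
[D_i,D_j]=D_i-D_j,\qquad [\M,D_i]=\M+D_i(D_i+\sigma).\label{rel}
\end{gather}
Let
$$\fR=\Cset\langle D_1,\dots,D_{d+1}\rangle,\qquad \fD=\Cset\langle D_1,\dots,D_{d+1},\M\rangle .$$
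By \eqref{shiftM}, $\fD$ does not depend on $\gamma$. The algebra used in \cite{DFI} is generated by $D_1$ and $\M$.

The principal symbols $\xi_k$, $\sum x_k\xi_k$, $\sum x_k\xi_k^2$ of $\pd_k$, $E$, $V$ are algebraically independent, because $d\geq2$. Hence so are the principal symbols $u_i$ of $D_i$ and $\mu$ of $\M$. Together with the commutation relations, this shows that the monomials $D^\alpha\M^j$, $\alpha\in\Nset_0^{d+1}$, $j\in\Nset_0$, form a basis of $\fD$. The same is true for the monomials $\pd^\beta E^pV^q$, with the three factors in any fixed order. The degree $\deg_i$ of an element of $\fR$ in $D_i$ does not depend on how the generators are ordered, and it is subadditive on products.

For $Y\in\fD$ let $\deg_\M Y$ and $\deg Y$ be the largest values of $j$ and of $|\alpha|+j$ among the monomials $D^\alpha\M^j$ in $Y$. If $c\in\fR$, then \eqref{rel} gives $\M c=\phi(c)\M+c'$, where $\phi$ is the automorphism $D_i\mapsto D_i+1$ of $\fR$, $c'\in\fR$ and $\deg c'\leq\deg c+1$. Therefore $\deg_\M$ is additive on products and $\deg$ defines a filtration. The graded algebra of this filtration consists of the sums $\sum b_j(u)\theta^j$, where $b_j\in\Cset[u]$, $\theta$ is the class of $\M$, and
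\begin{equation}\label{gr}
\theta b-b\theta=\sum_{i}u_i^2\,\frac{\pd b}{\pd u_i}.
\end{equation}
It has no zero divisors, so $\deg$ is additive too. Neither degree depends on $\gamma$.

Each $Y\in\fD$ maps a homogeneous polynomial $p$ of degree $n$ to $\tau_Y(n)p$ plus terms of lower degree. Here $Y\mapsto\tau_Y$ is the homomorphism $\fD\to\Cset[n]$ with $\tau_{D_i}=n$ and $\tau_\M=\lambda_n$.

\begin{definition}
An operator is \emph{Fuchsian of degree $r$} if it has the form
\begin{equation}\label{fuchs}
B=\M^r+b_1\M^{r-1}+\dots+b_r,\qquad b_j\in\fR,\quad \deg b_j\leq j .
\end{equation}
\end{definition}
Equivalently, $\deg B=\deg_\M B=r$ and the principal symbol of $B$ is $\mu^r$. So the notion does not depend on $\gamma$, and products of Fuchsian operators are Fuchsian. For $B$ as in \eqref{fuchs} the polynomial $\tau_B$ has degree $2r$. Every $Y\in\fD$ can be written uniquely as $Y=AB+R$ with $A,R\in\fD$ and $\deg_\M R<r$, and we call $R$ the \emph{remainder} of $Y$.

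\subsection{Factors and intertwining relations}\label{ss2.2}
We identify $\pd_k$ with a variable $\xi_k$ and $x_k$ with $-\pd/\pd\xi_k$. This embeds $\fW$ in the algebra of differential operators in $\xi$ with rational coefficients. The operators $E$ and $V$ now have order one, with vector fields $-\sum\xi_k\,\pd/\pd\xi_k$ and $-\sum\xi_k^2\,\pd/\pd\xi_k$. These fields are linearly independent outside the set $Z$ of points whose nonzero coordinates are all equal. The set $Z$ is a finite union of lines, contained in the zero set of
$$\Delta=\prod_{1\leq i<j\leq d+1}(\xi_i-\xi_j),\qquad \xi_{d+1}=0 .$$
Both fields annihilate the functions
$$c_j=\frac{\xi_j^{-1}-\xi_1^{-1}}{\xi_2^{-1}-\xi_1^{-1}}\in\Cset[\xi,\Delta^{-1}],\qquad j=3,\dots,d,$$
so the $c_j$ commute with $\fD$. Take $\xi_1,\xi_2,c_3,\dots,c_d$ as rational coordinates, and let $\omega(Y)$ be the order of $Y\neq0$ with respect to the derivatives $\pd/\pd c_j$. (For $d=2$ we have $\omega=0$.) The function $\omega$ is nonnegative, additive on products, and zero on $\fD$. If $\omega(Y)=0$, then $Y$ has a unique expansion
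\begin{equation}\label{tang}
Y=\sum_{p,q}a_{pq}(\xi)E^pV^q,\qquad a_{pq}\in\Cset(\xi).
\end{equation}
The $a_{pq}$ are regular at every point outside $Z$ at which the coefficients of $Y$ are regular. This follows by descending induction on $p+q$, since near such a point the two fields are part of a frame.

Next, let $\nu(Y)$ be the degree of $Y\in\fW$ for the grading in which $x_1$ has degree $1$, $\pd_1$ has degree $-1$ and the other generators have degree $0$. It is also additive on products.

\begin{lemma}\label{le:mem}
Let $0\neq Y\in\fW$. If $\omega(Y)=0$ and $\nu(\pi Y)\leq0$ for every symmetry $\pi$, then $Y\in\fD$.
\end{lemma}
\begin{proof}
The common denominator $\delta$ of the $a_{pq}$ in \eqref{tang} vanishes only on $Z$. If $d\geq3$, then $Z$ has codimension at least two, so $\delta$ is constant.

Let $d=2$. Since $\nu(Y)\leq0$, the operator $Y$ is a polynomial in $x_1\xi_1$, $x_2$, $\xi_1$, $\xi_2$. Up to linear functions of $\xi$ we have
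$$V-E\xi_2=x_1\xi_1(\xi_1-\xi_2),\qquad E\xi_1-V=x_2\xi_2(\xi_1-\xi_2).$$
Hence only $\xi_2$ and $\xi_1-\xi_2$ can occur in the denominators, and $\xi_1$ does not divide $\delta$. Now $\delta$ generates the ideal $\{h\in\Cset[\xi]:hY\in\fD\}$. The symmetries preserve $\fD$ and $\Cset[\xi]$, and they permute the three lines of $Z$ transitively. Applying the argument to each $\pi Y$, we see that $\delta$ is constant.
\end{proof}

\begin{proposition}\label{pr:mem}
Let $B,\Bt,L\in\fW$ be nonzero and let $f,g$ be polynomials.
\begin{enumerate}
\item[(a)] If $\Bt B=f(\M)$, then $B,\Bt\in\fD$.
\item[(b)] If $LB=Bg(\M)$, then $L\in\fD$.
\end{enumerate}
\end{proposition}
\begin{proof}
Polynomials in $\M$ have $\omega=0$ and $\nu\leq0$. In case (b), additivity gives $\omega(L)=0$ and $\nu(L)\leq0$. In case (a) it gives $\omega(B)=\omega(\Bt)=0$ and $\nu(B)+\nu(\Bt)\leq0$. An operator with $\nu<0$ has principal symbol divisible by $\xi_1$, whereas the symbols of $B$ and $\Bt$ divide a power of $\mu$, and $\xi_1\nmid\mu$. Thus $\nu(B)=\nu(\Bt)=0$. A symmetry changes only $\gamma$ in the hypotheses, so Lemma~\ref{le:mem} applies in both cases.
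\end{proof}

\begin{lemma}\label{le:fuchs}
Suppose that $LB=Bg(\M)$, where $L\in\fW$, $0\neq B\in\fD$, and $g$ is monic of degree $N\geq1$. Then $L$ is Fuchsian of degree $N$, and
\begin{equation}\label{Lm}
L=\M^N+(c-N\,m\cdot D)\M^{N-1}+\cdots\qquad\text{with } c\in\Cset,\ m\in\Nset_0^{d+1}.
\end{equation}
If $\tau_B\neq0$, then $m=0$. If $m=0$, then $B$ is a constant multiple of a Fuchsian operator.
\end{lemma}
\begin{proof}
We know that $L\in\fD$. By additivity $\deg L=\deg_\M L=N$, and the principal symbol of $L$ is $\mu^N$. So $L$ is Fuchsian and \eqref{Lm} holds with $m\in\Cset^{d+1}$. Let $b(u)\theta^r$ be the term with the highest power of $\theta$ in the class of $B$ in the graded algebra \eqref{gr}. The coefficient of $\theta^{N+r-1}$ in the intertwining relation gives
$$\sum_iu_i^2\,\frac{\pd b}{\pd u_i}=(m\cdot u)\,b .$$
Comparing the highest powers of $u_i$, we find $m_i=\deg_{u_i}b\in\Nset_0$. If $m=0$, then $b$ is constant, so $\deg B=r$ and $B/b$ is Fuchsian. Finally, if $\tau_B\neq0$, then $\tau_L(n)=g(\lambda_n)$. The coefficient of $n^{2N-1}$ shows that $|m|=0$, and hence $m=0$.
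\end{proof}

\section{Factorizations and trivial monodromy}\label{se3}

\subsection{Formal solutions at a face}\label{ss3.1}
We describe the face $x_1=0$; all definitions are transferred to the other faces by symmetry. Consider the formal series
$$y=\sum_{k\geq k_0}h_k\,\ep_k,\qquad k_0\in\Zset,\quad h_k\in\Cset[x_2,\dots,x_d],$$
where the symbols $\ep_k$, $k\in\Zset$, obey the rules
$$\pd_1\ep_k=\ep_{k-1},\qquad x_1\ep_k=(k+1-\gamma_1)\ep_{k+1}.$$
For $\gamma_1\notin\Zset$ one can think of $\ep_k$ as $x_1^{k-\gamma_1}/\Gamma(k+1-\gamma_1)$, but the rules define a $\fW$-module for every $\gamma_1$. Let $\val y$ be the least $k$ with $h_k\neq0$. Dots will denote terms with larger indices. We have
\begin{equation}\label{act}
\M(h\ep_k)=k\,h\,\ep_{k-1}+\cdots,\qquad D_1(h\ep_k)=-h\,\ep_{k-1}+\cdots .
\end{equation}
In particular, $\M$ preserves the series with $\val y\geq0$. The algebra $\fR'$ generated by $D_2,\dots,D_{d+1}$ preserves each space $\Cset[x_2,\dots,x_d]\,\ep_k$. It acts faithfully on each of them, because $\xi_2,\dots,\xi_d$ and $\sum_{l\geq2}x_l\xi_l$ are algebraically independent.

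Let $B$ be as in \eqref{fuchs}, let $\beta_j$ be the coefficient of $D_1^j$ in $b_j$, and put $\beta_0=1$. Then
\begin{equation}\label{ind}
B(h\ep_k+\cdots)=\chi_B(k)\,h\,\ep_{k-r}+\cdots,\qquad \chi_B(k)=\sum_{j=0}^r(-1)^j\beta_j\,k\ff{r-j}.
\end{equation}
The roots of $\chi_B$ are the \emph{exponents} of $B$ at the face. If $B'$ is also Fuchsian, then $\chi_{B'B}(k)=\chi_{B'}(k-r)\chi_B(k)$.

\begin{definition}\label{def:tm}
A Fuchsian operator $B$ has \emph{trivial monodromy} at the face $x_1=0$ if its exponents are distinct nonnegative integers and, for every exponent $k$ and every $h\in\Cset[x_2,\dots,x_d]$, the equation $By=0$ has a solution $y=h\ep_k+\cdots$. A Fuchsian operator with trivial monodromy at all $d+1$ faces is called a \emph{Darboux factor for $\gamma$}.
\end{definition}

\begin{remark}\label{re:finite}
If $\chi_B(l)\neq0$, the term with $\ep_{l-r}$ in $By$ can be removed, without changing the earlier terms, by adding to $y$ a term with $\ep_l$. Thus the recursive construction of a solution meets only one obstruction for each pair of exponents $k<l$. It is a differential operator applied to $h$. Once the exponents are fixed, trivial monodromy is therefore a finite system of polynomial equations for the finitely many coefficients of $b_1,\dots,b_r$. These equations play the role of the locus equations in \cite{CFV,DG86}.
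\end{remark}

\begin{lemma}\label{le:vand}
Let $R=\sum_{p\geq0}\sum_{j<r}c_{pj}D_1^p\M^j\neq0$, where $c_{pj}\in\fR'$, and let $w$ be the largest $p+j$ with $c_{pj}\neq0$. Every set of $r$ integers contains an element $k$ such that, for some $h$, all series $y=h\ep_k+\cdots$ satisfy $\val(Ry)=k-w$.
\end{lemma}
\begin{proof}
By \eqref{act} we have $Ry=C(k)(h\ep_{k-w})+\cdots$, where
$$C(k)=\sum_{j<r}(-1)^{w-j}k\ff{j}\,c_{w-j,j}$$
and $c_{pj}=0$ for $p<0$. This is a nonzero polynomial in $k$ of degree less than $r$ with values in $\fR'$. It cannot vanish at $r$ points, and $\fR'$ acts faithfully.
\end{proof}

\subsection{Characterization of the factors}\label{ss3.2}

\begin{theorem}\label{th:crit}
For a nonzero operator $B\in\fW$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\Bt B=f(\M^\gamma)$ for some $\Bt\in\fW$ and some polynomial $f\neq0$.
\item[(ii)] $B\in\fD$, $\tau_B\neq0$, and $LB=Bg(\M^\gamma)$ for some $L\in\fW$ and some nonconstant polynomial $g$.
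\item[(iii)] $B$ is a constant multiple of a Darboux factor for $\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Multiplying by $\M$ on the left, we may assume that $f$ is nonconstant. By Proposition~\ref{pr:mem} both factors lie in $\fD$, and $\tau_{\Bt}\tau_B=f(\lambda_n)\neq0$. Take $L=B\Bt$ and $g=f$.

(ii)$\Rightarrow$(iii). We may assume that $g$ is monic of degree $N$. By Lemma~\ref{le:fuchs}, $L$ is Fuchsian and we may assume that $B$ is Fuchsian of degree $r$. By symmetry it is enough to consider the first face, where
\begin{equation}\label{chi}
\chi_L(k-r)\,\chi_B(k)=\chi_B(k-N)\,k\ff{N}.
\end{equation}
The multiplicity of $k$ as a root of $\chi_B$ can exceed that of $k-N$ only if $k\in\{0,\dots,N-1\}$, and then only by one. It follows that the exponents are distinct nonnegative integers, and that $l-N$ is an exponent whenever $l\geq N$ is one. The right-hand side of \eqref{chi} then has simple roots, so $\chi_L(l-r)\neq0$ for every exponent $l$.

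We construct a solution $y=h\ep_k+\cdots$ term by term. By Remark~\ref{re:finite} we only have to show the following: if $\val y\geq0$ and $By=h'\ep_{l-r}+\cdots$ with $l$ an exponent, then $h'=0$. Let $n$ be the least integer with $l-nN<0$. The numbers $l-jN$, $0\leq j<n$, are exponents, and
$$B\,g(\M)^ny=L^nBy=\Big(\prod_{j=0}^{n-1}\chi_L(l-jN-r)\Big)\,h'\,\ep_{l-nN-r}+\cdots .$$
The product is nonzero. Since $\val(g(\M)^ny)\geq0$, the left-hand side has valuation at least $-r$. Hence $h'=0$.

(iii)$\Rightarrow$(i). Let $B$ be a Darboux factor of degree $r\geq1$, and let $k_i$ be its largest exponent at the face $x_i=0$. Let $R_n$ be the remainder of $\M^n$. For each solution $y$ in Definition~\ref{def:tm} we have $R_ny=\M^ny$, so $\val(R_ny)\geq0$. If $R_n\neq0$, then Lemma~\ref{le:vand}, applied to the set of exponents, gives $w\leq k_1$. The same argument works at every face. Thus $R_n=\sum_{j<r}\rho_{nj}\M^j$ with $\rho_{nj}\in\fR$ and $\deg_i\rho_{nj}\leq k_i$ for all $i$. So all the $R_n$ lie in a space of dimension $r\prod_i(k_i+1)$. A linear relation among them gives $f\neq0$ with $f(\M)\in\fD B$.
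\end{proof}

\begin{remark}\label{re:DFI}
In \cite[Propositions 3.4 and 3.6]{DFI} an operator $\hat{\mathcal B}_\psi\in\Cset\langle D_1,\M\rangle$ is attached to a collection $\psi$ built from $k$ arbitrary polynomials with nonvanishing discrete Wronskian. It preserves the degrees of the Jacobi polynomials with parameter $\gamma-k\be_1$, and it satisfies \eqref{int} for this parameter and suitable nonconstant $g$. By Theorem~\ref{th:crit} it is a constant multiple of a Darboux factor for $\gamma-k\be_1$.
\end{remark}

\subsection{Transformations at several faces}\label{ss3.3}
Let $B$ be a Darboux factor of degree $r\geq1$ with largest exponents $k_1,\dots,k_{d+1}$. We define $m(B)\in\Nset_0^{d+1}$ by $m_i(B)=k_i-r+1$. Thus $m_i(B)=0$ exactly when the exponents at the $i$th face are $0,\dots,r-1$, as they are for a polynomial in $\M$. For the operators in Remark~\ref{re:DFI}, $m(B)$ is a multiple of $\be_1$.

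\begin{theorem}\label{th:prod}
Let $B_1$ be a Darboux factor for $\gamma$, and let $m\in\Nset_0^{d+1}$ satisfy $m_i\geq m_i(B_1)$ for all $i$. Let $B_2$ be a Darboux factor for $\gamma-m$, and assume that both factors have positive degree. Then $B_2B_1$ is a Darboux factor for $\gamma$, and $m(B_2B_1)=m+m(B_2)$.
\end{theorem}
\begin{proof}
Let $r_1,r_2$ be the degrees. The product is Fuchsian, and we consider the first face. The solutions of $B_1y=0$ account for $r_1$ exponents of $B_2B_1$, all smaller than $m_1+r_1$. The symbol $\ep_k$ for the parameter $\gamma-m$ can be identified with $\ep_{k+m_1}$ for the parameter $\gamma$. So for each exponent $k$ of $B_2$ and each $h$ there is $y'=h\ep_{k+m_1}+\cdots$ with $B_2y'=0$. Since $\chi_{B_1}(l)\neq0$ for $l\geq m_1+r_1$, the equation $B_1y=y'$ has a solution
$$y=\frac{h}{\chi_{B_1}(k+m_1+r_1)}\,\ep_{k+m_1+r_1}+\cdots .$$
This gives the remaining $r_2$ exponents $k+m_1+r_1$ and the required solutions.
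\end{proof}

Factors can be moved freely from one parameter to another. Put
$$\Mb^\gamma=\M^\gamma-\sigma^2/4,\qquad \overline D_i^\gamma=D_i+\sigma/2 .$$
The relations \eqref{rel} are defining relations of $\fD$, and they become
$$[\overline D_i,\overline D_j]=\overline D_i-\overline D_j,\qquad [\Mb,\overline D_i]=\Mb+\overline D_i^{\,2}.$$
Hence $\Mb^\gamma\mapsto\Mb^{\gamma'}$, $\overline D_i^\gamma\mapsto\overline D_i^{\gamma'}$ defines an automorphism of $\fD$. By Theorem~\ref{th:crit} and Proposition~\ref{pr:mem} it sends a Darboux factor $B$ for $\gamma$ to a Darboux factor for $\gamma'$, which we denote by $B^{[\gamma']}$. By \eqref{ind} the exponents are unchanged. Induction on $p$ now gives the following.

\begin{corollary}\label{co:chain}
Let $B_1,\dots,B_p$ be Darboux factors of positive degree, each for its own parameter. For instance, they can be the normalized operators $\hat{\mathcal B}_{\psi_1},\dots,\hat{\mathcal B}_{\psi_p}$ for unrelated collections $\psi_j$, moved to arbitrary faces by symmetries. Put $\gamma^{(1)}=\gamma$ and $\gamma^{(j+1)}=\gamma^{(j)}-m(B_j)$. Then
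$$B=B_p^{[\gamma^{(p)}]}\cdots B_2^{[\gamma^{(2)}]}B_1^{[\gamma^{(1)}]}$$
is a Darboux factor for $\gamma$, and $m(B)=m(B_1)+\dots+m(B_p)$.
\end{corollary}

\begin{remark}\label{re:new}
The faces with $m_i(B)>0$ are visible in the transformed operator $L$. Suppose that $\chi_L(k)=(k-c)\ff{N}$ at the $i$th face. Comparing the sums of the roots in \eqref{chi} gives $c=0$. Then \eqref{chi} says that $\chi_B(k)/k\ff{r}$ has period $N$, so it is constant and $m_i(B)=0$. On the other hand, a Fuchsian operator in $\Cset\langle D_j,\M^{\gamma'}\rangle$ has $\chi_L$ of this form at every face $i\neq j$. Hence, if $m(B)$ has two nonzero components, then $L$ is not one of the operators of \cite{DFI}, for any face and any parameters.
\end{remark}

\section{Arbitrary Darboux transformations}\label{se4}

We now remove all assumptions on the intertwining operator.

\begin{theorem}\label{th:all}
Let $L\in\fW$ and let $g$ be a nonconstant polynomial. The following conditions are equivalent.
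\begin{enumerate}
\item[(i)] $LB=Bg(\Mb^\gamma)$ for some nonzero $B\in\fW$.
\item[(ii)] $LB_0=B_0\,g(\Mb^{\gamma'})$ for some $\gamma'\in\gamma+\Zset^{d+1}$ with $|\gamma'-\gamma|$ even, and some Darboux factor $B_0$ for $\gamma'$.
\end{enumerate}
\end{theorem}

The proof splits off from $B$ an operator which merely shifts the parameters.

\subsection{Shift operators and their symbols}\label{ss4.1}
The following identities are contiguity relations of a familiar kind; compare \cite{ML}.

\begin{lemma}\label{le:shift}
For $1\leq i,j\leq d+1$, both $S=D_i-D_j$ and $S=\M^\gamma+(D_j+\sigma)D_i$ satisfy $\Mb^{\gamma+\be_i+\be_j}S=S\,\Mb^\gamma$.
\end{lemma}
\begin{proof}
By symmetry let $j=d+1$, so that $S=-\pd_i$ or $S=V-(E+\sigma)\pd_i$. We have $\Mb^\gamma=V-(E+\sigma/2)^2$ and $\Mb^{\gamma+\be_i+\be_j}=V'-(E+1+\sigma/2)^2$, where $V'=V+\pd_i$. Since $SE=(E+1)S$, we need $V'S=SV$. In the first case this is the relation $V'\pd_i=\pd_iV$. In the second case,
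$V'S=V^2+\pd_iV-(E+\sigma+1)\pd_iV=SV$.
\end{proof}

If we put $\mu=-1$, the principal symbols of these operators become $u_i-u_j$ and $u_iu_j-1$. By \eqref{rel}, the commutator with $\M$ then acts on symbols as the derivation
$$X=\sum_{i=1}^{d+1}(u_i^2-1)\frac{\pd}{\pd u_i}.$$
For $m\in\Nset_0^{d+1}$ let $\Sigma_m=\{s\in\Cset[u]:Xs=(m\cdot u)s\}$. The operator $X-m\cdot u$ reverses parity under $u\mapsto-u$, so $\Sigma_m$ contains the even and odd parts of its elements.

\begin{lemma}\label{le:semi}
Let $0\neq s\in\Sigma_m$.
\begin{enumerate}
\item[(a)] We have $\deg_{u_i}s=m_i$ for all $i$, and $|m|$ is even. Moreover, $s$ is a linear combination of products $s_1\cdots s_{|m|/2}$, where $s_l$ is $u_{i_l}-u_{j_l}$ or $u_{i_l}u_{j_l}-1$, and $\sum_l(\be_{i_l}+\be_{j_l})=m$.
\item[(b)] If $y\in\Cset[u]$ and $s$ divides $(X-m\cdot u)y$, then $y=\rho s+s'$ with $\rho\in\Cset[u]$ and $s'\in\Sigma_m$.
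\end{enumerate}
\end{lemma}
\begin{proof}
(a) The degrees are found by comparing the highest powers of $u_i$. The products $\prod_i(u_i-1)^{p_i}(u_i+1)^{m_i-p_i}$, $0\leq p_i\leq m_i$, form a basis of the polynomials of degree at most $m_i$ in each $u_i$. They are eigenvectors of $X-m\cdot u$ with eigenvalues $2|p|-|m|$. So $s$ is a combination of those with $2|p|=|m|$, and each of these is a product of factors $(u_i-1)(u_j+1)=(u_iu_j-1)+(u_i-u_j)$.

(b) Put $F=y/s$. By assumption $P=XF$ is a polynomial in $u$. In the variables $z_i=(u_i-1)/(u_i+1)$ we have $X=2\sum z_i\,\pd/\pd z_i$, and $\Cset[u]$ is the ring of polynomials in the $(1-z_i)^{-1}$. Expand in Laurent series at $t=0$:
$$F(tz)=\sum_nF_n(z)t^n,\qquad P(tz)=\sum_{n\geq0}P_n(z)t^n .$$
The $F_n$ are homogeneous rational functions of degree $n$, and $2nF_n=P_n$, where $P_n=0$ for $n<0$. Hence the rational function $\rho=F-F_0$ satisfies $X\rho=P$. Near $z=0$ it equals the convergent series $\sum_{n\geq1}P_n/(2n)$, so its reduced denominator does not vanish at $0$.

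Let $p$ be an irreducible factor of this denominator which is not proportional to any $1-z_i$. Since $X\rho$ has no pole along $p=0$, we must have $p\mid Xp$. Then $p$ is homogeneous and $p(0)=0$, a contradiction. So the denominator is a product of powers of the $1-z_i$. Suppose next that $\rho=c\,z_i^k+O(z_i^{k-1})$ as $z_i\to\infty$, with $k>0$ and $c$ a nonzero function of the other variables. Since $P$ remains bounded, $Xc=-2kc$. This is impossible, because $c$ is holomorphic at $0$. Therefore $\rho\in\Cset[u]$. The polynomial $s'=y-\rho s=F_0s$ lies in $\Sigma_m$, because $XF_0=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:all}}\label{ss4.2}
(ii)$\Rightarrow$(i). Let $i\neq j$. By Lemma~\ref{le:shift} the operator $\pd_i-\pd_j$ raises the parameter by $\be_i+\be_j$. By \eqref{Hij} the formal transpose of $\M^\gamma$ is $W_\gamma\M^\gamma W_\gamma^{-1}$. Transposing the relation in the lemma, we see that $W_{\gamma-\be_i-\be_j}^{-1}(\pd_i-\pd_j)W_\gamma\in\fW$ lowers the parameter by $\be_i+\be_j$. Since $d+1\geq3$, the vectors $\be_i+\be_j$ generate the lattice of integer vectors with even sum. Thus $\Mb^{\gamma'}S=S\Mb^\gamma$ for some nonzero $S\in\fW$, and we take $B=B_0S$.

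(i)$\Rightarrow$(ii). We may assume that $g$ is monic of degree $N$. By Proposition~\ref{pr:mem}, $L\in\fD$.

\emph{Step 1: reduction to $B\in\fD$.} The functions $c_j$ of Section~\ref{ss2.2} commute with $L$ and $\M$. If $\omega(B)>0$, then some commutator $[c_j,B]$ is nonzero, has smaller $\omega$, and satisfies the same intertwining relation. Repeating this, we reach a nonzero intertwining operator $B'$ of the form \eqref{tang} with $a_{pq}\in\Cset[\xi,\Delta^{-1}]$. By Lemma~\ref{le:shift} we have $\Delta^{-1}\Mb^\gamma\Delta=\Mb^{\gamma-(d,\dots,d)}$, and $\Delta^{-1}E\Delta-E$ is a constant. Hence $\Delta^{-1}\fD\Delta=\fD$, and $B'\Delta^k\in\fD$ for large $k$. This operator satisfies (i) with $\gamma$ replaced by $\gamma-k(d,\dots,d)$, a shift with even sum. So we assume from now on that $B\in\fD$.

\emph{Step 2: a linear system.} Let $m$ be as in \eqref{Lm}, and put $\gamma'=\gamma+m$, $M=\Mb^\gamma$, $M'=\Mb^{\gamma'}$. Let $\lambda$ be a central variable. For $\Psi=\sum\psi_j\lambda^j\in\fR[\lambda]$ write $\Psi(M)=\sum\psi_jM^j$; this identifies $\fR[\lambda]$ with $\fD$ as a vector space. Define $\Cset[\lambda]$-linear maps $\Lambda,\Lambda'$ on $\fR[\lambda]$ by
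\begin{align*}
(\Lambda\Psi)(M)&=L\Psi(M)-\Psi(M)g(M),\\
(\Lambda'\Psi)(M')&=L\Psi(M')-\Psi(M')g(M'),
\end{align*}
and extend them linearly to $\fR\otimes\Cset((\lambda^{-1}))$. We have $B=\Phi(M)$ with $\Lambda\Phi=0$, and our aim is to show that $\Lambda'$ has a nonzero kernel.

Give $D^\alpha\lambda^j$ the order $|\alpha|+2j$. For $Y\in\fR[\lambda^{\pm1}]$ with $\ord Y\leq n$, let $[Y]_n\in\Cset[u]$ be obtained from the terms of order $n$ by putting $D_i=u_i$ and $\lambda=-1$. This polynomial has the parity of $n$, it vanishes only if $\ord Y<n$, and $[YY']_{n+n'}=[Y]_n[Y']_{n'}$. From \eqref{Lm} we get $\ord\Lambda Y\leq n+2N-1$ and
\begin{equation}\label{symb}
[\Lambda Y]_{n+2N-1}=(-1)^{N-1}N\,(X-m\cdot u)[Y]_n .
\end{equation}
From now on $n=\ord\Phi$ and $s=[\Phi]_n$. By \eqref{symb}, $0\neq s\in\Sigma_m$. Hence $|m|$ is even, and the numbers $k_i=\deg_i\Phi$ satisfy $k_i\geq m_i$.

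If $S\in\fR[\lambda]$ satisfies $M'S(M)=S(M)M$, then $(\Psi S)(M)=\Psi(M')S(M)$, and therefore
\begin{equation}\label{LL}
\Lambda(\Psi S)=(\Lambda'\Psi)\,S .
\end{equation}
Consider the finitely many compositions of operators from Lemma~\ref{le:shift} which lead from $\gamma$ to $\gamma'$. By the rule just stated, each is represented in $\fR[\lambda]$ by the product of the elements representing its factors. Let $\mathcal S$ be the $\Cset[\lambda^{\pm1}]$-span of these products. Every $S\in\mathcal S$ satisfies \eqref{LL} and $\deg_iS\leq m_i$. By Lemma~\ref{le:semi}(a), an element of $\Sigma_m$ with the parity of $l\in\Zset$ equals $[S]_l$ for some $S\in\mathcal S$. Indeed, we keep the products whose order has this parity, and multiply each by the power of $-\lambda$ which makes its order equal to $l$.

\emph{Step 3: successive approximation.} For $q\geq1$ we construct $\Psi_q\in\fR[\lambda^{\pm1}]$ of order $0$ and $S_q\in\mathcal S$ of order $n$ such that
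$$[\Psi_q]_0=1,\qquad \deg_i\Psi_q\leq k_i-m_i,\qquad [S_q]_n=s,\qquad \ord(\Phi-\Psi_qS_q)\leq n-q .$$
We start with $\Psi_1=1$ and any $S_1$ with $[S_1]_n=s$. Given $\Psi_q$ and $S_q$, put $Y=\Phi-\Psi_qS_q$ and $y=[Y]_{n-q}$. By \eqref{LL} we have $\Lambda Y=-(\Lambda'\Psi_q)S_q$, so \eqref{symb} shows that $s$ divides $(X-m\cdot u)y$. Lemma~\ref{le:semi}(b) gives $y=\rho s+s'$. Taking even or odd parts, we may assume that $\rho$ has the parity of $q$ and $s'$ that of $n-q$. Since $\deg_{u_i}(y-s')\leq k_i$ and $\deg_{u_i}s=m_i$, we have $\deg_{u_i}\rho\leq k_i-m_i$. Lift $\rho$, monomial by monomial, to an element $\Psi'$ with $[\Psi']_{-q}=\rho$, and choose $S'\in\mathcal S$ as in Step~2 with $[S']_{n-q}=s'$. Then $\Psi_{q+1}=\Psi_q+\Psi'$ and $S_{q+1}=S_q+S'$ have the required properties.

\emph{Step 4: conclusion.} The corrections have bounded degree in the $D_i$, and their orders tend to $-\infty$. So $\Psi_q$ and $S_q$ converge to elements $\Psi$ and $S$ of $\fR\otimes\Cset((\lambda^{-1}))$ with $\Phi=\Psi S$, and \eqref{LL} remains valid for them. This ring has no zero divisors, hence $\Lambda'\Psi=0$ and $\Psi\neq0$. The equation $\Lambda'\Psi=0$, with the degree bounds, is a finite linear system over $\Cset[\lambda]$. It therefore has a nonzero solution $\Psi_0\in\fR[\lambda]$, and $B_0=\Psi_0(M')$ satisfies $LB_0=B_0g(M')$.

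By \eqref{shiftM} and \eqref{Lm}, the operator $L-(\M^{\gamma'})^N$ has order at most $2N-2$. So the vector given by Lemma~\ref{le:fuchs} for the parameter $\gamma'$ is zero, and $B_0$ is Fuchsian after scaling. In particular $\tau_{B_0}\neq0$, and $B_0$ is a Darboux factor for $\gamma'$ by Theorem~\ref{th:crit}. \qed

\section{Integrals and multivariable polynomials}\label{se5}

Throughout this section $B$ is a Darboux factor for $\gamma$, and $f$ is the monic polynomial of least degree for which there is a factorization $f(\M)=\Bt B$. The set
$$\fA_B=\{g\in\Cset[t]:Bg(\M)\in\fW B\}$$
is an algebra which contains $\Cset+f\,\Cset[t]$. For $g\in\fA_B$ we define $L_g$ by $L_gB=Bg(\M)$. For example, $L_f=B\Bt$.

\subsection{Maximal superintegrability}\label{ss5.1}
The operators $H_{ij}$ commute with $\M$, and the operators
$$\M_j=\sum_{j\leq k<l\leq d+1}H_{kl},\qquad j=1,\dots,d,$$
commute with each other \cite{I17,KMT}. Note that $\M_1=\M$. If $H$ commutes with $\M$, we put $\hat H=BH\Bt$.

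\begin{proposition}\label{pr:super}
Let $g\in\fA_B$ be nonconstant. The operators $L_g,\hat\M_2,\dots,\hat\M_d$ commute with each other, and all the $\hat H_{ij}$ commute with $L_g$. The first $d$ operators, together with $d-1$ of the $\hat H_{ij}$, have algebraically independent principal symbols.
\end{proposition}
\begin{proof}
From $\Bt L_gB=f(\M)g(\M)=g(\M)\Bt B$ we get $\Bt L_g=g(\M)\Bt$, so $L_g$ commutes with every $\hat H$. Also $[\hat H,\hat H']=Bf(\M)[H,H']\Bt$.

The symbol $x_ix_j(\xi_i-\xi_j)^2$ of $H_{ij}$ is the square of a minor of the $2\times(d+1)$ matrix with columns $\sqrt{x_i}\,(1,\xi_i)^T$. The action of $SL_2(\Cset)$ brings a generic matrix to this form, with $x_1+\dots+x_{d+1}=1$ and $\xi_{d+1}=0$. So these symbols generate a field whose transcendence degree is the dimension of the cone over the Grassmannian of planes in $\Cset^{d+1}$, namely $2d-1$. The symbols of $\M_1,\dots,\M_d$ are independent, since the $j$th involves $\xi_j$ but not $\xi_1,\dots,\xi_{j-1}$. We complete them to a transcendence basis by symbols of some $H_{ij}$. Passing to $L_g$ and the operators $\hat H$ replaces $\mu$ by a nonzero multiple of $\mu^{\deg g}$ and multiplies the other symbols by $\mu^{\deg f}$. This preserves independence.
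\end{proof}

\begin{remark}
The number $2d-1$ cannot be increased, since the symbols of integrals are constant along the Hamiltonian flow of $\mu$. In view of Theorem~\ref{th:all}, every Darboux transformation from a nonconstant polynomial of $\M^\gamma$ is maximally superintegrable. For the operators of \cite{DFI}, this adds one independent integral to those in \cite[Remark~3.11]{DFI}.
\end{remark}

\subsection{Spectral equations, orthogonality and recurrence relations}\label{ss5.2}
For $\eta\in\Nset_0^d$ put $n_j=n_j(\eta)=\eta_j+\dots+\eta_d$, with $n_{d+1}=0$, and let $\sigma_j=\gamma_j+\dots+\gamma_{d+1}+d+1-j$. We assume that none of $\sigma_1=\sigma,\sigma_2,\dots,\sigma_d$ is a negative integer. Let $p_n^{\alpha,\beta}$ be the monic Jacobi polynomials for the weight $(1-t)^\alpha t^\beta$. The Jacobi polynomials on the simplex are
$$P_\eta^\gamma(x)=\prod_{j=1}^d(1-x_1-\dots-x_{j-1})^{\eta_j}\;p_{\eta_j}^{2n_{j+1}+\sigma_{j+1},\,\gamma_j}\Big(\frac{x_j}{1-x_1-\dots-x_{j-1}}\Big).$$
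They satisfy $\M_jP_\eta^\gamma=-n_j(n_j+\sigma_j)P_\eta^\gamma$. If all $\gamma_i>-1$, they are mutually orthogonal with respect to $W_\gamma$ on $\Tset^d$. See \cite[Section~5.3]{DX14} and \cite[Proposition~3.3]{I17}; the spectral equations extend to the other $\gamma$ by rationality.

The lexicographically leading monomial of $P_\eta^\gamma$, for $x_d>\dots>x_1$, is $x^\eta$. Its degree in the variables $x_j,\dots,x_d$ is $n_j$. It follows that the $P_\eta^\gamma$ with $n_j\leq n$ form a basis of the polynomials of degree at most $n$ in these variables.

\begin{theorem}\label{th:spec}
Suppose that $\tau_B(n)\neq0$ for all $n\in\Nset_0$. Then $Q_\eta=B[P_\eta^\gamma]$ has degree $|\eta|$, and these polynomials form a basis of $\Cset[x_1,\dots,x_d]$. For $g\in\fA_B$ and $j=2,\dots,d$ we have
$$L_g[Q_\eta]=g(\lambda_{|\eta|})\,Q_\eta,\qquad \hat\M_j[Q_\eta]=-n_j(n_j+\sigma_j)\,f(\lambda_{|\eta|})\,Q_\eta .$$
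\end{theorem}
\begin{proof}
The operator $B$ is triangular with respect to the degree, with nonzero diagonal entries $\tau_B(n)$. So it is bijective on polynomials and preserves degrees. The equations follow from $L_gB=Bg(\M)$ and $\hat\M_jB=B\M_jf(\M)$.
\end{proof}

The hypothesis on $\tau_B$ is also necessary for the $Q_\eta$ to form a basis. For the factors in Remark~\ref{re:DFI}, the $Q_\eta$ are the polynomials of \cite[Theorem~3.7]{DFI} up to normalization. To go further we need to know that $\Bt$ is injective on polynomials as well.

\begin{lemma}\label{le:f}
If $\tau_B(n)\neq0$ for all $n\in\Nset_0$, then $f(\lambda_n)\neq0$ for all $n\in\Nset_0$.
\end{lemma}
\begin{proof}
Suppose that $f(t)=(t-\lambda_n)f_1(t)$. The remainder $R$ of $f_1(\M)$ is nonzero by the minimality of $f$, and $(\M-\lambda_n)R=AB$ with $0\neq A\in\fD$. Comparing $\deg_\M$ shows that $A\in\fR$, so $A=\sum_\beta a_\beta(E)\pd^\beta$.

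The right module $\fD/(E-n)\fD$ has the basis $V^j\pd^\beta$, and it is graded by $j+|\beta|$. The operator $E$ acts on the part of degree $l$ as $n+l$, while $V$ and $\pd_k$ raise the degree by one. We complete the module with respect to this grading. The action of $B$ multiplies the lowest term of a series by some $\tau_B(n+l)\neq0$, so it is injective. Let
$$\varphi=\sum_{j\geq0}\varphi_jV^j,\qquad \varphi_j=\prod_{l=1}^j\frac1{l(2n+\sigma+l)} .$$
Since $\lambda_n-\lambda_{n+j}=j(2n+\sigma+j)$, we have $\varphi(\M-\lambda_n)=0$. Hence $\varphi AB=0$ and $\varphi A=0$. But $\varphi A=\sum_{j,\beta}\varphi_ja_\beta(n+j)V^j\pd^\beta\neq0$.
\end{proof}

\begin{theorem}\label{th:orth}
Suppose that $\gamma_i>-1$ for all $i$ and $\tau_B(n)\neq0$ for all $n\in\Nset_0$.
\begin{enumerate}
\item[(a)] The $Q_\eta$ are mutually orthogonal with respect to the positive definite Sobolev inner product
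$$\langle p,p'\rangle=\int_{\Tset^d}\Bt[p]\;\overline{\Bt[p']}\;W_\gamma\,dx .$$
\item[(b)] Let $N=\deg f$. For every polynomial $q$ divisible by $(x_1\cdots x_{d+1})^{4N}$ there is a constant $C$, independent of $\eta$, such that
$$q(x)\,Q_\eta(x)=\sum_{\zeta:\ \max_j|\zeta_j-\eta_j|\leq C}c_{\eta\zeta}\,Q_\zeta(x),\qquad c_{\eta\zeta}\in\Cset .$$
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\Bt[Q_\eta]=f(\lambda_{|\eta|})P_\eta^\gamma$, so (a) follows from Lemma~\ref{le:f}.

For (b), expand $qQ_\eta=\sum_\zeta c_{\eta\zeta}Q_\zeta$ and put $Y=\Bt qB$. Then
$$Y[P_\eta^\gamma]=\sum_\zeta c_{\eta\zeta}\,f(\lambda_{|\zeta|})\,P_\zeta^\gamma .$$
The operator $Y$ has order at most $2N$, and its coefficients are divisible by $(x_1\cdots x_{d+1})^{2N}$. So its formal adjoint $Y^*$ for the form $(p,p')=\int_{\Tset^d}pp'\,W_\gamma\,dx$ has polynomial coefficients, and integration by parts produces no boundary terms. Choose $C_0$ such that $Y$ and $Y^*$ raise the degree in $x_j,\dots,x_d$ by at most $C_0$, for every $j$. Then $(YP^\gamma_\eta,P^\gamma_\zeta)=(P^\gamma_\eta,Y^*P^\gamma_\zeta)$ vanishes as soon as $n_j(\zeta)$ and $n_j(\eta)$ differ by more than $C_0$ for some $j$. By Lemma~\ref{le:f} the same holds for $c_{\eta\zeta}$, and we take $C=2C_0$.
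\end{proof}

\begin{remark}
The polynomials $q$ in (b) include $d$ algebraically independent ones. Thus the $Q_\eta$ are bispectral, as the $P_\eta^\gamma$ are \cite{GI}. The inner product in (a) is different from the one with a boundary integral that was found in \cite[Theorem~4.1]{DFI} for a second-order factor at one face.
\end{remark}

\section{Explicit examples}\label{se6}

\subsection{Factors of order two}\label{ss6.1}

\begin{proposition}\label{pr:two}
The Darboux factors for $\gamma$ of order two are exactly the operators
$$B=\M^{\gamma-m}+a(a+\sigma-|m|),\qquad m\in\Nset_0^{d+1},\quad a\in\Cset .$$
For such $B$ we have $f(t)=\prod_{j=0}^{|m|}(t-\lambda_{a-j})$, and $2|m|+2$ is the least order of a nonconstant operator $L_g$.
\end{proposition}
\begin{proof}
A Fuchsian operator of degree one is $\M+m\cdot D$ plus a constant, with $m\in\Cset^{d+1}$. Its only exponent at the $i$th face is $m_i$, so there are no obstructions. This proves the first statement.

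If $a+b=-\sigma$, then \eqref{shiftM} and \eqref{rel} give
$$\big(\M^{\gamma+\be_i}-a(b-1)\big)(D_i-b)=(D_i-b+1)(\M^\gamma-ab),$$
and the same holds with $a$ and $b$ exchanged. Note that $(D_i-b)-(D_i-a)=a-b$. So if $a\neq b$, a vector in a $\fD$-module on which $\M^\gamma$ acts as $ab$ is a sum of two vectors on which $\M^{\gamma+\be_i}$ acts as $a(b-1)$ and $(a-1)b$. We apply this $|m|$ times, starting from the parameter $\gamma-m$, the class of $1$ in $\fD/\fD B$, and $b=|m|-\sigma-a$. If $a-b\notin\Zset$, this writes the class of $1$ as a sum of vectors on which $\M^\gamma$ acts as $(a-j)(b-|m|+j)=\lambda_{a-j}$, $0\leq j\leq|m|$. Hence the remainder of $\prod_j(\M-\lambda_{a-j})$ vanishes. It depends polynomially on $a$, so it vanishes for all $a$.

Let $g\in\fA_B$ have degree $N\geq1$. The graded algebra \eqref{gr} acts on $\Cset[v^{\pm1}]$ by $u_i=v$ and $\theta=v^2\,d/dv$. The class of $B$ acts as $\theta+|m|v$, whose kernel is spanned by $v^{-|m|}$. By the intertwining relation, $\theta^Nv^{-|m|}=\pm|m|\ff{N}v^{N-|m|}$ lies in this kernel. Hence $N>|m|$, which proves the remaining statements.
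\end{proof}

The example in \cite[Section~4.2]{DFI} corresponds to $m=\be_1$ and $\gamma_1=0$. If instead $\gamma=0$ and $m=(1,\dots,1)$, we obtain
$$B=\sum_{1\leq i<j\leq d+1}x_ix_j(\pd_i-\pd_j)^2-c,\qquad \tau_B(n)=-n(n-1)-c .$$
For every $c>0$ all the results of Section~\ref{se5} apply. The operator $L_f$ has order $2d+4$, involves every face, and is invariant under all symmetries of the simplex.

\subsection{Factors of order four at two faces}\label{ss6.2}
In one variable, a single step at each endpoint carries two independent parameters \cite{GY02,Ko}. The direct analog on the simplex is more rigid. The Fuchsian operators in $\Cset\langle D_1,D_2,\M\rangle$ with exponents $0,2$ at the first two faces are
\begin{equation}\label{four}
B=\M^2+(D_1+D_2+p_0)\M+\kappa D_1D_2+p_1D_1+p_2D_2+p_3,\qquad \kappa,p_j\in\Cset .
\end{equation}

\begin{proposition}
The operator \eqref{four} is a Darboux factor for $\gamma$ if and only if it has one of the forms
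$$(\M+D_1+D_2+b)(\M+a),\qquad (\M+D_1-D_2+a+1-\sigma)(\M+2D_2+a),$$
where $a,b\in\Cset$.
\end{proposition}
\begin{proof}
At the faces $i\geq3$ the exponents are $0,1$, and $B$ preserves the series with $\val y\geq0$. So the monodromy there is trivial. Put $A=\M+\kappa D_2+a$ with $a=p_1$. Division by $A$ gives
$$B=\big(\M+D_1+(1-\kappa)D_2+b\big)A+R,\qquad b\in\Cset,\quad R\in\Cset[D_2].$$
At the first face the equation $Ay=0$ has a solution $y=h\ep_0+\cdots$ for every $h$. So $R=0$ implies trivial monodromy there. Conversely, suppose that $By'=0$ with $y'=h\ep_0+\cdots$. Then $B(y-y')=Ry$ has nonnegative valuation, and $\chi_B(1)\neq0$ forces $\val(y-y')\geq2$. Since $\chi_B(2)=0$, we get $\val(Ry)\geq1$. This holds for all $h$, so $R=0$.

If $R=0$, then $\kappa$ is an exponent of $B$ at the second face, hence $\kappa\in\{0,2\}$. For $\kappa=0$ we obtain the first form, which is a Darboux factor by Theorem~\ref{th:prod}. For $\kappa=2$ the product equals
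\begin{multline*}
\M^2+(D_1+D_2+a+b+2)\M+D_1D_2+D_2D_1\\
+(a+1)D_1+(2\sigma+2b-a-1)D_2+ab .
\end{multline*}
The monodromy at the second face is trivial exactly when $B$ also has this form with $D_1$ and $D_2$ exchanged, for some constants $a',b'$. The sum of the coefficients of $D_1$ and $D_2$ in the second line gives $b'=b$, and the coefficient of $\M$ then gives $a'=a$. The condition therefore reduces to $a+1=2\sigma+2b-a-1$, that is, $b=a+1-\sigma$.
\end{proof}

The factor $\M+a$ only rescales the polynomials $Q_\eta$, so each family has just one essential parameter. Corollary~\ref{co:chain} obtains independent data at different faces by shifting $\gamma$ between the steps.

\begin{remark}
Theorems~\ref{th:crit} and~\ref{th:all} characterize all Darboux transformations by explicit equations. We do not solve these equations in closed form in every order, and we do not claim that every factor is a product of those constructed here. We have determined the least order of $L_g$ only for the factors in Proposition~\ref{pr:two}.
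\end{remark}

\end{document}
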